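\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Rp}{{\R_+^*}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hn}{\hat\nabla}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\EE}{\mathbf E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\dk}{\,d\varkappa}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sumne}{\sideset{}{^{\ne}}\sum}

\begin{document}

\title{Laplace operators in gamma analysis with interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K(\R^d)$ be the cone of discrete Radon measures on $\R^d$. We consider the generators of the gradient Dirichlet forms on $\K(\R^d)$ in which the motion of an atom of mass $s$ is weighted by a coefficient $c(s)$. For the gamma measure, we prove essential self-adjointness on smooth cylinder functions for every locally bounded $c\ge0$. This settles the case $c=1$, left open by Hagedorn, Kondratiev, Lytvynov and Vershik. The main result is that, for bounded $c$, essential self-adjointness also holds for every infinite-volume Gibbs perturbation of the gamma measure by a smooth repulsive pair potential of finite range. The dimension and the strength of the interaction are arbitrary, and the Gibbs measure need not be unique.
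\end{abstract}

\maketitle

\section{Introduction}

A model of a large system of moving individuals is often specified by an equilibrium measure on an infinite dimensional state space and a differential expression acting on test functions. The theory of Dirichlet forms produces a dynamics from these data. Whether the data determine the dynamics is a separate question, and essential self-adjointness of the differential expression gives a strong positive answer to it.

For the Poisson measure on the space of locally finite configurations, the Laplace operator is the second quantization of a one-particle operator, and its essential self-adjointness reduces to a finite dimensional problem \cite{AKR}. For Gibbs measures there is no such reduction, and results are harder to obtain; see \cite{CPY} for particle systems with smooth potentials.

The gamma measure $\mathcal G$ is the law of a random measure $\eta=\sum_is_i\delta_{x_i}$ on $\R^d$ whose pairs $(x_i,s_i)$ form a Poisson process with intensity $dx\,s^{-1}e^{-s}ds$. It lives on the cone $\K(\R^d)$ of discrete Radon measures, and the positions $x_i$ are dense in $\R^d$. One can differentiate on this cone by moving the atoms (intrinsically) or by changing their masses (extrinsically). Hagedorn, Kondratiev, Lytvynov and Vershik \cite{HKLV} studied the forms
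$$
\mathcal E(F,F)=\int_{\K(\R^d)}d\mu(\eta)\int_{\R^d}\big(c(s(x))|\nabla^{\rm int}F(\eta,x)|^2+|\nabla^{\rm ext}F(\eta,x)|^2\big)\,d\eta(x),
$$
where $s(x)=\eta(\{x\})$ and $\mu=\mathcal G$. They proved that the generator is essentially self-adjoint on cylinder functions when $c(s)=a_1s+a_2s^2+a_3s^3$ with $a_i\ge0$, and left open the case $c=1$. This is the geometrically natural case, since constant $c$ corresponds to the Hellinger--Kantorovich geometry \cite{DS1}. In it an atom of mass $s$ diffuses at speed $1/s$.

Kondratiev, Lytvynov and Vershik \cite{KLV} treated other measure-valued L\'evy processes, in a geometry where the speed of an atom does not depend on its mass. Recently Dello Schiavo and Sodini \cite{DS2} proved essential self-adjointness for constant $c$ when $\R^d$ is replaced by a closed manifold of dimension at least two. They use a class of exponential test functions which is invariant under the semigroup, and they note that the case of $\R^d$ remains open. None of these results allows a pair interaction between the atoms. Gibbs perturbations $\mu$ of $\mathcal G$ were constructed in \cite{HKPR}. Conache, Kondratiev and Lytvynov \cite{CKL} computed the generator for such $\mu$ and $c=1$, and constructed a corresponding diffusion for $d\ge2$. We know of no uniqueness theorem for this generator.

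In this paper we prove essential self-adjointness on the cylinder functions of \cite{HKLV,CKL}, for every $d\ge1$, in two situations:
\begin{itemize}
\item[(a)] $\mu=\mathcal G$, and $c\ge0$ is any measurable, locally bounded function;
\item[(b)] $\mu$ is any Gibbs perturbation of $\mathcal G$ by a smooth nonnegative pair potential of finite range, and $c\ge0$ is measurable and bounded.
\end{itemize}
Both cases include $c=1$. Case (a) follows from the reduction in \cite{HKLV} and a short limit point argument. Case (b) is the main result. It needs no smallness of the potential and no mixing property of $\mu$. Potentials with an attractive part are not covered.

The idea for (b) is as follows. Given $u\in L^2(\mu)$ with $L^*u=u$, we reveal each atom independently with a small or large probability $\theta(x,s)$, and condition $u$ on the revealed atoms. A Hardy inequality controls the fast motion of small atoms. The only error that remains comes from the interaction with hidden atoms, and it is bounded by the increase of the norm of the conditional expectation when more atoms are revealed in a single cell. We then choose $\theta$ so that all these increases are small. The last step is an energy increment argument of the kind used for Szemer\'edi's regularity lemma \cite{Tao}. Bounding boundary errors by increments of a monotone quantity goes back to the free energy method of Holley and Stroock \cite{HS}. For the use of Hardy inequalities in proving essential self-adjointness, compare \cite{NN}.

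The paper is arranged as follows. Section~\ref{s:diff} recalls differentiation on the cone. In Section~\ref{s:gibbs} we define the Gibbs measures and study their thinnings. Section~\ref{s:forms} introduces the Dirichlet forms and their generators. In Section~\ref{s:esa} we state and prove the theorem, and deduce uniqueness of the dynamics.

\section{Differentiation on the cone of discrete measures}\label{s:diff}

The notions in this section are those of \cite{HKLV}. Let $X=\R^d$, $\Rp=(0,\infty)$ and $\hat X=X\times\Rp$. Points of $\hat X$ are written $z=(x,s)$, $z'=(x',s')$, and
$$d\varkappa(z)=dx\,d\lambda(s),\qquad d\lambda(s)=s^{-1}e^{-s}\,ds.$$
Let $\Gamma$ be the set of integer-valued Radon measures $\gamma$ on $\hat X$ whose local mass $\mathfrak M_A(\gamma)=\int\chi_A(x)s\,d\gamma(z)$ is finite for every bounded Borel set $A\subset X$. We identify $\eta=\sum_is_i\delta_{x_i}\in\K(X)$ with $\gamma=\sum_i\delta_{(x_i,s_i)}\in\Gamma$. This identification is measurable in both directions \cite[Theorem~6.2]{HKPR}.

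We write $\gamma\pm z$ for $\gamma\pm\delta_z$, and put $\la h,\gamma\ra=\int h\,d\gamma$ and $h^\gamma=\prod_{z\in\gamma}h(z)$. A finite configuration $\xi$ has $|\xi|$ points, and a function of $n$-point configurations is the same as a symmetric function on $\hat X^n$. The symbol $\sum^{\ne}$ denotes a sum over ordered tuples of distinct points of a configuration.

Let $\mathcal D(\hat X)=C_0^\infty(\hat X)$. The set $\FC$ of test functions consists of all
$$F(\gamma)=g(\la\varphi_1,\gamma\ra,\dots,\la\varphi_N,\gamma\ra),\qquad g\in C_b^\infty(\R^N),\ \varphi_i\in\mathcal D(\hat X),\ N\in\N.$$
It is dense in $L^2(\mu)$ for every probability measure $\mu$ on $\K(X)$.

Fix a measurable, locally bounded function $c:\Rp\to[0,\infty)$. For functions on $\hat X$, set
$$\hn\varphi=\big(\sqrt{c(s)/s}\,\nabla_x\varphi,\ \sqrt s\,\partial_s\varphi\big),\qquad
\fL\varphi=\frac{c(s)}s\Delta_x\varphi+s(\partial_s^2-\partial_s)\varphi.$$
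If $\varphi\in\mathcal D(\hat X)$, $h,p\in C^1(\hat X)$ and $p>0$, then
\begin{equation}\label{ibp}
\int h\,(\fL\varphi+\hn\log p\cdot\hn\varphi)\,p\dk=-\int\hn h\cdot\hn\varphi\;p\dk.
\end{equation}
For $z\in\gamma$, let $\hn_zF(\gamma)$ be the value at $z$ of $\hn[F(\gamma-z+\cdot)]$. The intrinsic and extrinsic gradients of $F$ at the atom $(x,s)$ are $s^{-1}\nabla_xF$ and $\partial_sF$. Hence
$$\int_X\big(c(s(x))|\nabla^{\rm int}F|^2+|\nabla^{\rm ext}F|^2\big)\,d\eta=\sum_{z\in\gamma}|\hn_zF(\gamma)|^2.$$

\section{Gamma measure and its Gibbs perturbations}\label{s:gibbs}

Throughout the paper the pair potential $\phi$ satisfies the following condition.
\begin{itemize}
\item[(P)] $\phi\in C^1(X\times X)$ is symmetric, bounded and nonnegative. There are constants $R,C_\phi$ such that $\phi(x,x')=0$ for $|x-x'|>R$, and $|\nabla_x\phi|^2\le C_\phi\,\phi$.
\end{itemize}
By Taylor's formula, the last inequality is automatic if $\phi\ge0$ has bounded second derivatives. So (P) holds for $\phi(x,x')=\phi_0(x-x')$ with any even nonnegative $\phi_0\in C_0^2(X)$. Put
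$$\Phi(x,\gamma)=\sum_{z'\in\gamma}s'\phi(x,x'),\qquad W(z,\gamma)=s\,\Phi(x,\gamma),\qquad r(z,\gamma)=e^{-W(z,\gamma)}.$$
By a \emph{Gibbs measure} we mean a probability measure $\mu$ on $\K(X)$ which satisfies the Nguyen--Zessin identity: for measurable $F\ge0$,
\begin{equation}\label{NZ}
\int\sum_{z\in\gamma}F(z,\gamma-z)\,d\mu(\gamma)=\iint r(z,\gamma)F(z,\gamma)\dk(z)\,d\mu(\gamma).
\end{equation}
For $\phi=0$ this is the Mecke identity, whose only solution is $\mathcal G$. If $\phi$ is bounded away from zero on some set $\{|x-x'|\le\delta_0\}$, $\delta_0>0$, then Gibbs perturbations in the sense of Dobrushin, Lanford and Ruelle exist, and all of them satisfy \eqref{NZ}; see \cite{HKPR} and \cite[Section~2.2]{CKL}. We fix a Gibbs measure $\mu$.

For $\xi=z_1+\dots+z_n$, let $r(\xi,\gamma)=\prod_{i=1}^nr(z_i,\gamma+z_1+\dots+z_{i-1})\le1$. This does not depend on the order of the points. Iterating \eqref{NZ} gives
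\begin{equation}\label{NZn}
\int\sumne_{z_1,\dots,z_n\in\gamma}F(z_1,\dots,z_n,\gamma-\xi)\,d\mu=\iint r(\xi,\gamma)F(z_1,\dots,z_n,\gamma)\dk^{\otimes n}d\mu.
\end{equation}
Thus the factorial moment measures of $\mu$ are at most $\varkappa^{\otimes n}$. Consequently, for $h\ge0$, the moments of $\la h,\gamma\ra$ do not exceed their values under $\mathcal G$. In particular, $\mathfrak M_A(\gamma)$ and $\gamma(\Lambda)$, for compact $\Lambda\subset\hat X$, have all moments finite.

We now introduce thinnings. Let $\gamma$ have law $\mu$, and attach to its points independent marks $t$, uniform on $(0,1)$. Expectation for the marked configuration is denoted by $\EE$. For measurable $\theta:\hat X\to[0,1]$, let $\mathcal F_\theta$ be the $\sigma$-algebra generated by the marked points $(z,t)$ with $t<\theta(z)$. Fix a Borel function $u\in L^2(\mu)$ and put
$$m(\theta)=\EE\big[\,\EE[u\mid\mathcal F_\theta]^2\big].$$
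Then $m$ is increasing in $\theta$ and $m(1)=\|u\|^2$. By martingale convergence,
\begin{equation}\label{mart}
\theta_i\uparrow\theta\ \text{pointwise}\quad\Longrightarrow\quad m(\theta_i)\uparrow m(\theta).
\end{equation}

For the rest of this section, let $\vartheta\in\mathcal D(\hat X)$ with $0\le\vartheta<1$. Under $\EE$, we denote by $\xi$ the finite configuration of points with $t<\vartheta(z)$, and by $\alpha=\gamma-\xi$ the hidden points. For an arbitrary finite configuration $\xi$, define
\begin{gather*}
j(\xi)=\int r(\xi,\alpha)(1-\vartheta)^\alpha\,d\mu(\alpha),\qquad \varrho(z,\xi)=\frac{j(\xi+z)}{j(\xi)},\\
dP_\xi(\alpha)=j(\xi)^{-1}r(\xi,\alpha)(1-\vartheta)^\alpha\,d\mu(\alpha).
\end{gather*}
Expectation under $P_\xi$ is denoted by $E_\xi$, and inside $E_\xi$ the symbol $u$ stands for $u(\xi+\alpha)$. Set
$$v(\xi)=E_\xi u,\qquad w(z,\xi)=v(\xi+z)-v(\xi).$$

\begin{lemma}\label{l:thin}
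{\rm(i)} On $\{|\xi|=n\}$, the law of $\xi$ is $\frac1{n!}\vartheta^\xi j(\xi)\dk^{\otimes n}$. The conditional law of $\alpha$ given $\xi$ is $P_\xi$, and $\EE[u\mid\mathcal F_\vartheta]=v(\xi)$.

{\rm(ii)} The function $j$ is positive and $C^1$ on each $\hat X^n$. We have
$$\varrho(z,\xi)\,dP_{\xi+z}(\alpha)=r(z,\xi+\alpha)\,dP_\xi(\alpha).$$
In particular, $\varrho(z,\xi)=E_\xi r(z,\xi+\alpha)\le r(z,\xi)$, and $\varrho$ is nonincreasing in $s$.

{\rm(iii)} For measurable $F\ge0$, writing $\xi'=z_1+\dots+z_n$,
\begin{multline}\label{palm}
E_\xi\sumne_{z_1,\dots,z_n\in\alpha}F(z_1,\dots,z_n,\alpha-\xi')\\
=\int(1-\vartheta)^{\xi'}\,\frac{j(\xi+\xi')}{j(\xi)}\,E_{\xi+\xi'}F(z_1,\dots,z_n,\alpha)\dk^{\otimes n}.
\end{multline}
For $h\ge0$, the moments of $\la h,\alpha\ra$ under $P_\xi$ do not exceed their values under $\mathcal G$.

{\rm(iv)} Let $\Lambda\subset\hat X$ be compact, and let $Y$ be a measurable function on $\Lambda^n\times\Gamma$ with $\sup_{\xi\in\Lambda^n}E_\xi|Y(\xi,\alpha)|^4<\infty$. Then $\xi\mapsto E_\xi|uY|$ belongs to $L^2(\Lambda^n,\varkappa^{\otimes n})$. In particular, $v$ is defined a.e.\ and is locally square integrable on $\hat X^n$.
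\end{lemma}

\begin{proof}
Given $\gamma$, a subconfiguration $\xi$ is selected with probability $\vartheta^\xi(1-\vartheta)^{\gamma-\xi}$. So the first two assertions of (i) follow from \eqref{NZn}. The third holds because the conditional law of the marks of $\xi$, given $(\gamma,\xi)$, depends only on $\xi$.

The first derivatives of $r(\xi,\alpha)$ in the points of $\xi$ are bounded, locally uniformly in $\xi$, by a multiple of $1+\mathfrak M_A(\alpha)$. Hence $j\in C^1$. The rest of (ii) and formula \eqref{palm} follow from \eqref{NZn} and the identities
$$r(\xi+\xi',\alpha)=r(\xi,\alpha)\,r(\xi',\xi+\alpha)=r(\xi',\alpha)\,r(\xi,\xi'+\alpha).$$
The moment bound holds because $j(\xi+\xi')\le j(\xi)$.

For (iv), the Cauchy--Schwarz inequality and (iii) give
$$(E_\xi|uY|)^2\le{\rm const}\cdot E_\xi\big[u^2(1+\alpha(\Lambda))^{-n}\big].$$
By \eqref{NZn} and the inequality $\binom Nn\le(1+N-n)^n$ for $N\ge n$,
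$$\int_{\Lambda^n}j(\xi)\,E_\xi\big[u^2(1+\alpha(\Lambda))^{-n}\big]\dk^{\otimes n}\le n!\,\|u\|^2.$$
It remains to note that $j$ is bounded away from zero on $\Lambda^n$.
\end{proof}

By \eqref{palm}, the covariance of $u$ with a linear function of the hidden points is
\begin{equation}\label{cov}
E_\xi\big[(u-v(\xi))\la h,\alpha\ra\big]=\int h(z)(1-\vartheta(z))\,w(z,\xi)\varrho(z,\xi)\dk(z),
\end{equation}
provided $E_\xi[(1+|u|)\la|h|,\alpha\ra]<\infty$. This leads to two inequalities of Bessel type.

\begin{lemma}\label{l:bessel}
{\rm(i)} There is a constant $C$, depending only on $d$ and $\phi$, such that for every measurable $\beta\ge0$ on $\hat X$,
$$\EE\int\beta(1-\vartheta)^2w(z,\xi)^2\varrho(z,\xi)\dk(z)\le\Big(\sup\beta+C\int\beta s^2\dk\Big)\|u\|^2.$$

{\rm(ii)} Let $\vartheta\le\theta\le\theta^+\le1$, let $B\subset X$ be a Borel set, and suppose that $q=(\theta^+-\theta)\chi_B(x)$ satisfies $\int q\dk\le\kappa$. Then, with $C_\kappa$ depending only on $\kappa$,
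$$\EE\iint q(z)q(z')\varrho(z,\xi)\varrho(z',\xi+z)\,w(z',\xi+z)^2\dk(z)\dk(z')\le C_\kappa\big(m(\theta^+)-m(\vartheta)\big).$$
\end{lemma}

\begin{proof}
(i) Fix $\xi$ with $E_\xi u^2<\infty$. Abbreviate $r=r(z,\xi+\alpha)$ and $\varrho=\varrho(z,\xi)$, and use primes for the same quantities at $z'$. Let $\alpha_1,\alpha_2$ be independent with law $P_\xi$, and let $r_i$ and $\Phi_i$ be the values of $r$ and $\Phi(x,\alpha)$ at $\alpha_i$. Then
$$(r_1-r_2)^2\le s^2(\Phi_1-\Phi_2)^2\max\{r_1,r_2\}^2\le s^2(\Phi_1^2+\Phi_2^2)(r_1+r_2).$$
Lemma~\ref{l:thin} gives $E_\xi\Phi(x,\alpha)^2\le C$ and $E_\xi[r\,\Phi(x,\alpha)^2]=\varrho\,E_{\xi+z}\Phi(x,\alpha)^2\le C\varrho$. Hence $\Var_\xi r\le Cs^2\varrho$. Also $E_\xi[rr']\le\sqrt{\varrho\varrho'}$, since $r\le1$. Therefore
$$\Big|\frac{j(\xi+z+z')}{j(\xi)}-\varrho\varrho'\Big|=\big|e^{-ss'\phi(x,x')}E_\xi[rr']-\varrho\varrho'\big|\le Css'\sqrt{\varrho\varrho'}.$$
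By \eqref{palm} with $n=1,2$, every bounded $h$ with compact support satisfies
$$\Var_\xi\la h,\alpha\ra\le\int h^2\varrho\dk+C\Big(\int|h|\,s\sqrt\varrho\dk\Big)^2.$$
Take $h=\beta(1-\vartheta)w\chi_S$, where $S$ is a relatively compact set on which $w(\cdot,\xi)$ and $\beta$ are bounded. Put $I=\int_S\beta(1-\vartheta)^2w^2\varrho\dk$. Then \eqref{cov} and the Cauchy--Schwarz inequality yield
$$I^2\le E_\xi u^2\cdot\Big(\sup\beta+C\int\beta s^2\dk\Big)I.$$
Divide by $I$, let $S$ increase, and average over $\xi$.

(ii) Let $\zeta$ consist of the points with $x\in B$ and $\theta(z)\le t<\theta^+(z)$. Given $(\xi,\alpha)$, it is an independent thinning of $\alpha$ with probabilities $q/(1-\vartheta)$. For $n=1,2$ and $\xi'=z_1+\dots+z_n$, set
$$\Delta_n=v(\xi+\xi')-v(\xi),\qquad d\rho_n=q^{\xi'}\,\frac{j(\xi+\xi')}{j(\xi)}\dk^{\otimes n}.$$
Let $h=\Delta_n\chi_{\{|\Delta_n|\le M\}}$ and $S=\sum^{\ne}_{z_1,\dots,z_n\in\zeta}h$. By \eqref{palm},
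$$\EE[(u-v(\xi))S]=\EE\int h^2\,d\rho_n.$$
Next, $S^2\le|\zeta|^n\sum^{\ne}h^2$. Under every $P_{\xi+\xi'}$, the $i$-th factorial moment of the size of the thinned configuration is at most $\kappa^i$. So \eqref{palm} also gives $\EE S^2\le C_\kappa\EE\int h^2\,d\rho_n$.

Since $S$ is $\mathcal F_{\theta^+}$-measurable, we may replace $u$ by $\EE[u\mid\mathcal F_{\theta^+}]$ in $\EE[(u-v(\xi))S]$. The squared norm of $\EE[u\mid\mathcal F_{\theta^+}]-v(\xi)$ is $m(\theta^+)-m(\vartheta)$. Applying the Cauchy--Schwarz inequality and letting $M\to\infty$, we get
$$\EE\int\Delta_n^2\,d\rho_n\le C_\kappa\big(m(\theta^+)-m(\vartheta)\big),\qquad n=1,2.$$
Finally, $w(z',\xi+z)=\Delta_2(z,z')-\Delta_1(z)$ and $\int q(z')\varrho(z',\xi+z)\dk(z')\le\kappa$.
\end{proof}

\section{Dirichlet forms}\label{s:forms}

For $F,G\in\FC$, define
$$\mathcal E(F,G)=\int\sum_{z\in\gamma}\hn_zF\cdot\hn_zG\,d\mu.$$
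An atom in the environment $\gamma$ is governed by the operator
\begin{align*}
\fL^\gamma\varphi&=\fL\varphi-\hn W(\cdot,\gamma)\cdot\hn\varphi\\
&=\frac{c(s)}s\Delta_x\varphi-c(s)\nabla_x\Phi(x,\gamma)\cdot\nabla_x\varphi+s\,\partial_s^2\varphi-s(1+\Phi(x,\gamma))\,\partial_s\varphi.
\end{align*}
We set
\begin{equation}\label{L}
LF(\gamma)=\sum_{z\in\gamma}\fL^{\gamma-z}\big[F(\gamma-z+\cdot)\big](z).
\end{equation}
For $\phi=0$ this is the operator $L^{\mathbb M}$ of \cite{HKLV}, which reduces to their $L^{\rm ext}$ when $c=0$. For $c=1$ it is the operator of \cite{CKL}. The next statement is proved in those papers in these two cases.

\begin{proposition}\label{p:form}
For $F,G\in\FC$, we have $LF\in L^2(\mu)$ and $\mathcal E(F,G)=(-LF,G)_{L^2(\mu)}$. Thus $(L,\FC)$ is a nonpositive symmetric operator, and $(\mathcal E,\FC)$ is closable. Its closure is a Dirichlet form.
\end{proposition}

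\begin{proof}
For suitable $\Lambda$ and $A$, the function $|LF|$ is bounded by a multiple of $\gamma(\Lambda)(1+\mathfrak M_A(\gamma))$. The identity follows from \eqref{NZ} and from \eqref{ibp} with $p=r(\cdot,\gamma)$. Since $\FC$ is dense, it also shows that $LF=0$ a.e.\ if $F=0$ a.e. The Markov property of the closure follows from the chain rule.
\end{proof}

Let $\bar L$ be the closure of $(L,\FC)$. We need a few more functions in its domain.

\begin{lemma}\label{l:dom}
Let $\vartheta\in\mathcal D(\hat X)$, $0\le\vartheta<1$. Let $G\in\mathcal D(\hat X^n)$ be symmetric (a constant if $n=0$). Then
$$F_G(\gamma)=\sum_{\xi\le\gamma,\ |\xi|=n}G(\xi)(1-\vartheta)^{\gamma-\xi}$$
belongs to the domain of $\bar L$, and $\bar LF_G$ is given by \eqref{L}.
\end{lemma}

\begin{proof}
Write $F_G=e^{\la\log(1-\vartheta),\gamma\ra}\sum_\xi\tilde G(\xi)$, where $\tilde G(\xi)=G(\xi)/(1-\vartheta)^\xi$. Suppose first that $\tilde G=\varphi^{\otimes n}$. By Newton's identities, the sum is a polynomial in $\la\varphi^i,\gamma\ra$, $i\le n$. So $F_G$ is a cylinder function with outer function $e^{t_0}P(t_1,\dots,t_n)$, and only $t_0\le0$ occurs. Multiply the outer function by a smooth cutoff $\chi(t/M)$. This gives $F_M\in\FC$ with $F_M\to F_G$ and $LF_M\to LF_G$ pointwise as $M\to\infty$. The convergence is dominated by a polynomial in $\gamma(\Lambda)$ and $\mathfrak M_A(\gamma)$, so it holds in $L^2(\mu)$.

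A general $\tilde G$ is a $C^2$-limit of linear combinations of functions $\varphi^{\otimes n}$ supported in a fixed compact set. For functions with such supports,
$$|F_G|+|LF_G|\le{\rm const}\cdot\|\tilde G\|_{C^2}(1+\gamma(\Lambda))^{n+1}(1+\mathfrak M_A(\gamma)),$$
and the lemma follows.
\end{proof}

\section{Essential self-adjointness of the generators}\label{s:esa}

\begin{theorem}\label{main}
Let $d\ge1$, and let $c:\Rp\to[0,\infty)$ be measurable. Assume one of the following:
\begin{itemize}
\item[(a)] $c$ is locally bounded, $\phi=0$, and $\mu=\mathcal G$;
\item[(b)] $c$ is bounded, $\phi$ satisfies {\rm(P)}, and $\mu$ is any Gibbs measure for $\phi$.
\end{itemize}
Then $(L,\FC)$ is essentially self-adjoint in $L^2(\K(\R^d),\mu)$.
\end{theorem}

\begin{proof}
(a) The proof of \cite[Theorem~5.1]{HKLV} shows the following for every measurable, locally bounded $c$. Under the Wiener--It\^o isomorphism, $\bar L$ extends the differential second quantization of $(\fL,\mathcal D(\hat X))$. Hence $(L,\FC)$ is essentially self-adjoint whenever $(\fL,\mathcal D(\hat X))$ is essentially self-adjoint in $L^2(\hat X,\varkappa)$. The latter is Lemma~\ref{l:one} below.

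(b) Since $L\le0$, it suffices to show that $u=0$ for every $u\in L^2(\mu)$ with
\begin{equation}\label{ker}
(u,F-LF)_{L^2(\mu)}=0,\qquad F\in\FC.
\end{equation}
We use the functional $m$ associated with such a $u$, on the following family of thinnings. Fix $\delta\in(0,1]$ with $6\delta^2\sup c\le1$. For $y\in\Z^d$, put
$$f_y(x)=\exp\big(-\delta\sqrt{1+|x-y|^2}\,\big),\qquad\omega_y(x,s)=\frac{s\,f_y(x)}{s+f_y(x)}.$$
Let $\mathcal N$ be the set of nonzero, finitely supported functions $\nu:\Z^d\to\N\cup\{0\}$, and let $|\nu|=\sum_y\nu(y)$. For $\nu\in\mathcal N$, define
\begin{equation}\label{family}
b=\sum_y\nu(y)f_y,\qquad\omega=\sum_y\nu(y)\omega_y,\qquad\theta_\nu=\frac\omega{1+\omega},\qquad k_y=1+\lfloor b(y)\rfloor.
\end{equation}
Lemma~\ref{l:key} below states that, with $C$ independent of $\nu$,
\begin{equation}\label{key}
m(\theta_\nu)\le C\sum_{y\in\Z^d}\frac{b(y)}{k_y}\big(m(\theta_{\nu+k_y\delta_y})-m(\theta_\nu)\big).
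\end{equation}

For $\tau>0$, let $S_\tau=\sup_{\nu\in\mathcal N}(m(\theta_\nu)-\tau|\nu|)$. Since $\theta_{n\delta_0}\uparrow1$ as $n\to\infty$, \eqref{mart} shows that $S_\tau\uparrow\|u\|^2$ as $\tau\downarrow0$. Choose $\nu$ with $m(\theta_\nu)-\tau|\nu|\ge S_\tau-\tau$. Then $\tau|\nu|\le\|u\|^2-S_\tau+\tau$, and for every $y$,
$$m(\theta_{\nu+k_y\delta_y})-m(\theta_\nu)\le\tau(k_y+1)\le2\tau k_y.$$
Moreover, $\sum_yb(y)=|\nu|\sum_yf_0(y)$. Hence \eqref{key} gives, with a constant $C'$ independent of $\tau$,
$$S_\tau-\tau\le m(\theta_\nu)\le C'\tau|\nu|\le C'(\|u\|^2-S_\tau+\tau).$$
Letting $\tau\downarrow0$, we obtain $u=0$. It remains to prove the two lemmas.
\end{proof}

\begin{lemma}\label{l:one}
Let $c\ge0$ be measurable and locally bounded. For each $n\in\N$, the operator $\fL_n=\sum_{i=1}^n\fL_{z_i}$ with domain $\mathcal D(\hat X^n)$ is essentially self-adjoint in $L^2(\hat X^n,\varkappa^{\otimes n})$.
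\end{lemma}

\begin{proof}
By the theorem on tensor sums \cite[Theorem~VIII.33]{RS}, it is enough to take $n=1$. Let $h\in L^2(\varkappa)$ be orthogonal to $(1-\fL)\mathcal D(\hat X)$. By approximation, we may test against products $\psi(x)\varphi(s)$, with $\psi$ a Schwartz function and $\varphi\in C_0^\infty(\Rp)$. As in \cite{HKLV}, take the Fourier transform $\hat h(p,s)$ in $x$. Let $\varphi$ run through a countable set that is $C^2$-dense among the test functions supported in each $[1/i,i]$. We find that, for a.e.\ $p$, the real and imaginary parts $U$ of $\hat h(p,\cdot)$ belong to $L^2(\lambda)$ and solve
$$(e^{-s}U')'=VU,\qquad V(s)=\big(1+|p|^2c(s)/s\big)s^{-1}e^{-s}\ge0,$$
in the sense of distributions. Since $V$ is locally bounded, $U'$ is locally absolutely continuous, and
$$\big(e^{-s}(U^2)'\big)'=2e^{-s}(U')^2+2VU^2\ge0.$$
Thus $U^2$ is a convex function of $t=e^s-1\in(0,\infty)$, and it has a limit in $[0,\infty]$ at $t=0$. This limit is zero, because $\lambda((0,1))=\infty$. Therefore $U^2/t$ is nondecreasing. But $\int_1^\infty(e^s-1)\,d\lambda(s)=\infty$, so $U=0$. Hence $h=0$.
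\end{proof}

\begin{lemma}\label{l:key}
Under assumption {\rm(b)}, let $u\in L^2(\mu)$ satisfy \eqref{ker}. Then \eqref{key} holds for all $\nu\in\mathcal N$, with $C$ depending only on $d$, $\phi$, $\sup c$ and $\delta$.
\end{lemma}

\begin{proof}
Fix $\nu$ and write $\theta=\theta_\nu$. The letter $C$ denotes constants which depend only on the data listed in the lemma. Put $\hat s=s/(1+s)$. Since $f_y\le1$,
\begin{equation}\label{omega}
\hat s\,b\le\omega\le b\le|\nu|,\qquad\omega\le|\nu|s.
\end{equation}

Choose a radially nonincreasing $\sigma_0\in C_0^\infty(\R^{d+1})$ with values in $[0,1]$, equal to one near the origin. For $\varepsilon\in(0,1)$, let
$$\sigma(x,s)=\sigma_0(\varepsilon x,\varepsilon\log s),\qquad\vartheta=\sigma^2\theta,\qquad\Lambda=\operatorname{supp}\sigma.$$
Then $|\hn\sigma|\le C\varepsilon s^{-1/2}$, and $\vartheta\uparrow\theta$ as $\varepsilon\downarrow0$. By \eqref{omega}, the set $\{\omega>1+s\}$ is relatively compact in $\hat X$. We take $\varepsilon$ so small that $\sigma=1$ on it. Outside this set $1-\theta\ge1/(2+s)$, so everywhere
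\begin{equation}\label{hid}
1-\vartheta\le(2+s)(1-\theta).
\end{equation}
From now on the notation of Section~\ref{s:gibbs} refers to this $\vartheta$.

\smallskip
\emph{Step 1: a one-particle inequality.} Let $p\in C^1(\hat X)$ be positive and nonincreasing in $s$. We claim that, for all $a\in C^\infty(\hat X)$ and $K\in L^2(\Lambda\to\R^{d+1},\varkappa)$,
\begin{equation}\label{one}
\int_\Lambda(\hn a+\sqrt s\,K)\cdot\hn(\vartheta a)\,p\dk\ge-C\int_\Lambda\Big(\frac{s\,b}{1+\omega}|K|^2+\varepsilon\,\frac\theta s\,a^2\Big)p\dk.
\end{equation}

We first record some properties of $\theta$. Let $\tilde\omega_y=\omega_y-s\partial_s\omega_y$. Direct differentiation gives
$$\tilde\omega_y=\frac{s^2f_y}{(s+f_y)^2},\qquad|\nabla_x\omega_y|\le\delta\tilde\omega_y,\qquad\partial_s\omega_y\ge0,\qquad(s\partial_s\omega_y)^2\le f_y\tilde\omega_y.$$
Hence $\tilde\omega=\omega-s\partial_s\omega$ satisfies $|\nabla_x\omega|\le\delta\tilde\omega$ and, by the Cauchy--Schwarz inequality, $(s\partial_s\omega)^2\le b\,\tilde\omega$. Put
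$$\ell=\theta-s\partial_s\theta=\frac{\omega^2+\tilde\omega}{(1+\omega)^2}.$$
Then $0<\ell\le\theta$, $|\nabla_x\theta|\le\delta\ell$, and $(s\partial_s\theta)^2\le b\ell/(1+\omega)^2$. It follows that $s|\hn\theta|^2\le\ell^2+(s\partial_s\theta)^2$, and so
\begin{equation}\label{theta}
s|\hn\theta|^2\le\theta^2,\qquad s\theta+\frac{s^2|\hn\theta|^2}\ell\le\frac{3sb}{1+\omega}.
\end{equation}

Now let $h=\sigma a\in\mathcal D(\hat X)$. Fix $x$, denote $\partial_s$ by a prime, and let $\tilde p=pe^{-s}$. Since $\tilde p'\le0$ and $(\theta/s)'=-\ell/s^2$, integration by parts gives
$$\int\frac\theta s\,hh'\,\tilde p\,ds=-\frac12\int\Big(\frac\theta s\,\tilde p\Big)'h^2\,ds\ge\frac12\int\frac\ell{s^2}\,h^2\tilde p\,ds.$$
Using $\theta'=(\theta-\ell)/s$ and $|hh'|/s\le\frac34(h')^2+\frac13h^2/s^2$, we obtain the Hardy-type inequality
$$\int h'(\theta h)'\,\tilde p\,ds\ge\int\Big(\frac14\theta(h')^2+\frac16\frac\ell{s^2}h^2\Big)\tilde p\,ds.$$
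In the $x$ variable, the choice of $\delta$ gives the pointwise bound
$$\frac cs\,\nabla_xh\cdot\nabla_x(\theta h)\ge\frac c{2s}\,\theta|\nabla_xh|^2-\frac{c\,|\nabla_x\theta|^2}{2s\theta}h^2\ge\frac c{2s}\,\theta|\nabla_xh|^2-\frac\ell{12s}h^2.$$
Together these inequalities yield
\begin{equation}\label{hardy}
\int\hn h\cdot\hn(\theta h)\,p\dk\ge\int\Big(\frac14\theta|\hn h|^2+\frac\ell{12s}h^2\Big)p\dk.
\end{equation}

To deduce \eqref{one}, use the identities
\begin{align*}
\hn a\cdot\hn(\vartheta a)&=\hn h\cdot\hn(\theta h)-a^2\,\hn\sigma\cdot\hn(\theta\sigma),\\
\hn(\vartheta a)&=\sigma(\theta\hn h+h\hn\theta)+\theta h\hn\sigma.
\end{align*}
By \eqref{theta} and the bound on $\hn\sigma$,
\begin{gather*}
|\hn\sigma\cdot\hn(\theta\sigma)|\le C\varepsilon\,\frac\theta s,\qquad\sqrt s\,|K|\,\theta|h||\hn\sigma|\le C\varepsilon\Big(\frac\theta sa^2+s\theta|K|^2\Big),\\
\sqrt s\,|K|\big(\theta|\hn h|+|h||\hn\theta|\big)\le\frac14\theta|\hn h|^2+\frac\ell{12s}h^2+\Big(s\theta+\frac{3s^2|\hn\theta|^2}\ell\Big)|K|^2.
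\end{gather*}
Now \eqref{one} follows from \eqref{hardy} and \eqref{theta}.

\smallskip
\emph{Step 2: regularity of $v$.} On $\hat X^n$, let $\hn=(\hn_{z_1},\dots,\hn_{z_n})$. Let $H_n\subset L^2(\varkappa^{\otimes n})$ be the domain of the closure of $(\hn,\mathcal D(\hat X^n))$, with the graph norm. We claim that $\chi v\in H_n$ for every $\chi\in\mathcal D(\hat X^n)$.

Put
$$J(\xi,\alpha)=\sum_{z\in\alpha}\frac{(\fL^{\xi+\alpha-z}\vartheta)(z)}{1-\vartheta(z)}.$$
For the function $F_G$ of Lemma~\ref{l:dom}, formula \eqref{L} reads
$$LF_G(\gamma)=\sum_{\xi\le\gamma,\,|\xi|=n}(1-\vartheta)^{\gamma-\xi}\Big(\fL_nG(\xi)-\sum_{z\in\xi}\hn W(z,\gamma-z)\cdot\hn_zG(\xi)-G(\xi)J(\xi,\gamma-\xi)\Big).$$
By that lemma, \eqref{ker} holds for $F_G$. With \eqref{NZn} it becomes
$$\int jv\,\fL_nG\dk^{\otimes n}=\int j\Big(E_\xi[u(1+J)]\,G+\sum_{i=1}^nE_\xi\big[u\,\hn W(z_i,\xi+\alpha-z_i)\big]\cdot\hn_{z_i}G\Big)\dk^{\otimes n}.$$
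Neither side changes when $G$ is symmetrized, so this holds for all $G\in\mathcal D(\hat X^n)$. By Lemma~\ref{l:thin}(iii),(iv), the coefficients on the right are locally square integrable. Since $\chi\fL_nG=\fL_n(\chi G)-2\hn\chi\cdot\hn G-G\fL_n\chi$, we conclude that
$$|(\chi jv,G-\fL_nG)_{L^2}|\le{\rm const}\cdot\|G\|_{H_n},\qquad G\in\mathcal D(\hat X^n).$$
By the Riesz theorem, there is $G_0\in H_n$ such that $\chi jv-G_0$ is orthogonal to $(1-\fL_n)\mathcal D(\hat X^n)$. Lemma~\ref{l:one} implies $\chi jv=G_0\in H_n$. Multiplication by a compactly supported $C^1$ function preserves $H_n$, and $j$ is positive and $C^1$. This proves the claim.

In particular, we may choose symmetric $v^{(i)}\in\mathcal D(\hat X^n)$ such that $v^{(i)}\to v$ and $\hn v^{(i)}\to\hn v$ in $L^2(\Lambda^n)$ as $i\to\infty$. On the empty configuration we set $v^{(i)}=v$. Let $w^{(i)}(z,\xi)=v^{(i)}(\xi+z)-v^{(i)}(\xi)$.

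\smallskip
\emph{Step 3: an energy inequality.} We have $\hn W(z,\alpha)=\sqrt s\,\Psi(z,\alpha)$, where
$$\Psi(z,\alpha)=\sum_{z'\in\alpha}s'\psi(z,x'),\qquad\psi(z,x')=\big(\sqrt{c(s)}\,\nabla_x\phi(x,x'),\ \phi(x,x')\big).$$
By (P) and the boundedness of $c$, $|\psi|^2\le C\phi$. Define
$$K(z,\xi)=E_{\xi+z}\big[(u-v(\xi+z))\,\Psi(z,\alpha)\big].$$
This function is locally square integrable by Lemma~\ref{l:thin}(iv). We claim that
\begin{equation}\label{energy}
m(\vartheta)\le C\,\EE\int\Big(\frac{s\,b}{1+\omega}|K(z,\xi)|^2+\varepsilon\,\frac\theta s\,w(z,\xi)^2\Big)\varrho(z,\xi)\dk(z).
\end{equation}

Fix $N\in\N$. Let $G$ be a function of finite configurations which vanishes for $|\xi|>N$ and belongs to $\mathcal D(\hat X^n)$ on each level $1\le n\le N$. Put
$$F(\gamma)=\EE[G(\xi)\mid\gamma]=\sum_{\xi\le\gamma}\vartheta^\xi(1-\vartheta)^{\gamma-\xi}G(\xi).$$
By Lemma~\ref{l:dom}, \eqref{ker} holds for $F$. Moreover,
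$$F(\gamma+z)-F(\gamma)=\EE[\varphi_\xi(z)\mid\gamma],\qquad\varphi_\xi(z)=\vartheta(z)\big(G(\xi+z)-G(\xi)\big).$$
So \eqref{L} and \eqref{NZ} turn \eqref{ker} into
$$\EE[v(\xi)G(\xi)]=\EE\,T(\xi),\qquad T(\xi)=E_\xi\int r(z,\xi+\alpha)\,u(\xi+\alpha+z)\,(\fL^{\xi+\alpha}\varphi_\xi)(z)\dk(z).$$

If $|\xi|>N$, then $T(\xi)=0$. If $|\xi|=N$, then $\varphi_\xi=-G(\xi)\vartheta$, and \eqref{palm} gives $T(\xi)=-G(\xi)E_\xi[uJ]$. If $|\xi|<N$, we use Lemma~\ref{l:thin}(ii) and its consequence $\hn\log\varrho(z,\xi)=-E_{\xi+z}\hn W(z,\xi+\alpha)$. This gives
$$T(\xi)=\int\Big(v(\xi+z)\big(\fL\varphi_\xi+\hn\log\varrho\cdot\hn\varphi_\xi\big)-\sqrt s\,K\cdot\hn\varphi_\xi\Big)\varrho\dk(z).$$
On each level $|\xi|=n$, the expectation of this expression is an integral over $\Lambda^{n+1}$ with a bounded density. We may therefore apply \eqref{ibp} with $v^{(i)}$ in place of $v$, and pass to the limit. The result is
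\begin{multline*}
\EE[vG]+\EE\Big[\chi_{\{|\xi|<N\}}\int(\hn w+\sqrt s\,K)\cdot\hn\varphi_\xi\;\varrho\dk\Big]\\
+\EE\big[\chi_{\{|\xi|=N\}}G\,E_\xi[uJ]\big]=0.
\end{multline*}

Now take $G=v^{(i)}\chi_{\{|\xi|\le N\}}$, so that $\varphi_\xi=\vartheta w^{(i)}$ for $|\xi|<N$. Replacing $\hn w$ by $\hn w^{(i)}$ changes the middle term by $o(1)$ as $i\to\infty$. After this replacement, \eqref{one} applies for a.e.\ $\xi$, with $a=w^{(i)}(\cdot,\xi)$ and $p=\varrho(\cdot,\xi)$. Letting $i\to\infty$, we find that $\EE[v^2\chi_{\{|\xi|\le N\}}]$ is at most the right hand side of \eqref{energy} plus
$$R_N=\EE\big[\chi_{\{|\xi|=N\}}\,|v|\,|E_\xi[uJ]|\big].$$
For $\xi\in\Lambda^N$ and a suitable bounded set $A$, we have $|J|\le C_\vartheta\,\alpha(\Lambda)(1+N+\mathfrak M_A(\alpha))$, with $C_\vartheta$ independent of $N$. By Lemma~\ref{l:thin}(iii), it follows that
$$R_N\le C'_\vartheta(1+N)\,\EE[u^2\chi_{\{|\xi|=N\}}].$$
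The last expectations are summable in $N$, so $\liminf_NR_N=0$. This proves \eqref{energy}.

\smallskip
\emph{Step 4: the interaction term.} Fix $y\in\Z^d$. Write $k=k_y$ and $\theta^+=\theta_{\nu+k\delta_y}$. Let $Q_y=y+[0,1)^d$, and let $B_y$ be the closed ball with center $y$ and radius $R+\sqrt d$. We claim that
\begin{equation}\label{cell}
\EE\int_{Q_y\times\Rp}\frac{s\,b}{1+\omega}|K|^2\varrho\dk\le C\,\frac{b(y)}k\big(m(\theta^+)-m(\vartheta)\big).
\end{equation}

Since $|\nabla\log b|\le1$, the ratios $b(x)/b(y)$, $(1+b(x))/k$ and $\omega_y/\hat s$ lie between $C^{-1}$ and $C$ for $x\in B_y$. By \eqref{omega}, for such $x$ we have $1+\omega\ge C^{-1}k\hat s$ and $1+\omega+k\omega_y\le Ck$. Hence, on $B_y\times\Rp$, the function
$$q=\theta^+-\theta=\frac{k\omega_y}{(1+\omega)(1+\omega+k\omega_y)}$$
satisfies
\begin{equation}\label{q}
\frac{\hat s}{C(1+\omega)}\le q\le C\min\Big\{ks,\frac1{k\hat s}\Big\},\qquad\frac{(1-\theta)^2}q=\frac1{k\omega_y}+\frac1{1+\omega}\le\frac C{k\hat s}.
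\end{equation}
Set $q=0$ for $x\notin B_y$. Splitting the integral at $s=1/k$ shows that $\int q\dk\le C$.

Let $x\in Q_y$, so that $\psi(z,x')=0$ for $x'\notin B_y$. By \eqref{cov} at the configuration $\xi+z$, for a.e.\ $(z,\xi)$,
$$K(z,\xi)=\int s'\psi(z,x')(1-\vartheta(z'))\,w(z',\xi+z)\varrho(z',\xi+z)\dk(z').$$
The Cauchy--Schwarz inequality gives $|K|^2\le I_1I_2$, where
\begin{align*}
I_1&=\int_{B_y\times\Rp}(s')^2|\psi(z,x')|^2\,\frac{(1-\vartheta(z'))^2}{q(z')}\,\varrho(z',\xi+z)\dk(z'),\\
I_2&=\int q(z')\,w(z',\xi+z)^2\varrho(z',\xi+z)\dk(z').
\end{align*}
The atom $z$ repels its neighbors: by Lemma~\ref{l:thin}(ii), $\varrho(z',\xi+z)\le e^{-ss'\phi(x,x')}$. Using also \eqref{hid}, \eqref{q} and $|\psi|^2\le C\phi$, we get
\begin{align*}
I_1&\le\frac Ck\int_{B_y}\phi(x,x')\int_0^\infty(2+s')^3e^{-s'(1+s\phi(x,x'))}\,ds'\,dx'\\
&\le\frac Ck\int_{B_y}\frac{\phi(x,x')}{1+s\phi(x,x')}\,dx'\le\frac C{k(1+s)}.
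\end{align*}
With the lower bound on $q$ in \eqref{q}, this yields
$$\frac{s\,b(x)}{1+\omega(z)}|K(z,\xi)|^2\le C\,\frac{b(y)}k\,q(z)\,I_2.$$
Multiply by $\varrho(z,\xi)$ and integrate. Lemma~\ref{l:bessel}(ii) then gives \eqref{cell}.

\smallskip
\emph{Step 5: removal of the cutoff.} By \eqref{omega}, the function $\beta=\theta/s$ satisfies $\beta\le|\nu|$ and $\int\beta s^2\dk\le\int b\,dx<\infty$. Also $1-\vartheta\ge(1+|\nu|)^{-1}$. So Lemma~\ref{l:bessel}(i) bounds the second term in \eqref{energy} by $C_\nu\varepsilon\|u\|^2$, with $C_\nu$ independent of $\varepsilon$. Summing \eqref{cell} over $y$, we obtain
$$m(\vartheta)\le C\sum_{y\in\Z^d}\frac{b(y)}{k_y}\big(m(\theta_{\nu+k_y\delta_y})-m(\vartheta)\big)+C_\nu\varepsilon\|u\|^2.$$
Let $\varepsilon\downarrow0$. Since $\sum_yb(y)<\infty$ and $m(\vartheta)\to m(\theta)$ by \eqref{mart}, we arrive at \eqref{key}.
\end{proof}

\begin{corollary}
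Let the assumptions of Theorem~\ref{main} hold.

{\rm(i)} For $1\le p\le2$, the semigroup induced by $(e^{t\bar L})_{t\ge0}$ is the only strongly continuous semigroup on $L^p(\mu)$ whose generator extends $(L,\FC)$.

{\rm(ii)} Let $(p_t)_{t\ge0}$ be a jointly measurable semigroup of Markov kernels on $\K(X)$ with invariant measure $\mu$. Suppose that $p_tF-F=\int_0^tp_\tau LF\,d\tau$ $\mu$-a.e.\ for all $F\in\FC$ and $t>0$. Then $p_t=e^{t\bar L}$ on $L^2(\mu)$.
\end{corollary}

\begin{proof}
(i) By the theorem, $\bar L$ generates the Dirichlet form of Proposition~\ref{p:form}. So $e^{t\bar L}$ extends to a strongly continuous contraction semigroup on $L^p(\mu)$. The set $(1-L)\FC$ is dense in $L^2(\mu)$, hence in $L^p(\mu)$. Thus $\FC$ is a core for the generator in $L^p(\mu)$. A generator has no proper extension that is again a generator, and (i) follows.

(ii) By invariance, each $p_t$ is a contraction on $L^2(\mu)$. The assumed identity gives $\|p_tF-F\|\le t\|LF\|$ on $\FC$, so $(p_t)$ is strongly continuous. The same identity then shows that its generator extends $(L,\FC)$, and (i) applies.
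\end{proof}

In particular, for $c=1$, $d\ge2$ and the potentials satisfying (P) that are considered in \cite{CKL}, the transition semigroup of the diffusion constructed there is determined, up to $\mu$-null sets, by $\mu$ and the action of $L$ on $\FC$.

\begin{remark}
The proof also applies when $X$ is a closed Riemannian manifold of any dimension. In Lemma~\ref{l:one}, replace the Fourier transform by the eigenfunction expansion of $\Delta$. In \eqref{family} and Lemma~\ref{l:key}, replace $\Z^d$ by a single point $y$, take $f_y=1$ and $Q_y=B_y=X$, and let $\sigma$ depend only on $s$. This gives a counterpart of \cite[Theorem~1.1(i)]{DS2} for the test functions $\FC$, with variable $c$ and with interaction. We do not treat the infinite dimensional Lebesgue measure, which is the subject of part (ii) of that theorem.
\end{remark}

\begin{remark}
The sign of $\phi$ is used for the uniform moment bounds in Lemma~\ref{l:thin}, for the monotonicity of $\varrho$ in Step~1, and for the bound on $I_1$ in Step~4. We leave open whether Theorem~\ref{main}(b) holds for the sign-changing potentials of \cite{HKPR,CKL}, or for unbounded $c$.
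\end{remark}

\end{document}
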